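# Hamilton cycles in the uniform attachment model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the uniform attachment graph, in which every new vertex sends $m$ edges to uniformly chosen earlier vertices, is Hamiltonian with high probability if and only if $m\ge3$. This answers a question of Frieze, Pérez-Giménez, Prałat and Reiniger, and improves on Acan's sufficient condition $m\ge13$. It follows that for $m\ge3$ a cycle of any prescribed length is present with high probability. The proof combines a cavity analysis of the local limit, a switching argument for random 2-factors, and rotations.

## 1. Introduction

The uniform attachment graph $G_n^m$, or random recursive dag, has vertex set $[n]$. Every vertex $v\ge2$ sends out $m$ edges, whose other endpoints are chosen independently and uniformly from $[v-1]$. Multiple edges are kept and directions are ignored. For $m=1$ this is the random recursive tree, and the case $m\ge2$ goes back to Devroye and Lu [8].

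Björklund, Holmgren, Janson and Lo [5] studied the number of copies of a fixed graph in $G_n^m$. They proved in particular that, for $m\ge2$, the number of cycles of a fixed length is approximately Poisson with mean of order $\log n$. They also asked about subgraphs that grow with $n$. For such subgraphs the first question is whether a copy exists at all, and the classical test case is the Hamilton cycle.

Frieze, Pérez-Giménez, Prałat and Reiniger [10] showed that, with high probability, $G_n^m$ is Hamiltonian for $m\ge3214$ and is not Hamiltonian for $m=2$. They asked whether $m=3$ suffices. Acan [1] lowered the sufficient value to $13$, which to our knowledge is the best published bound, and obtained a perfect matching for $m\ge5$.

In this article, we show that the threshold is $m=3$. This is the analogue of the theorems of Robinson and Wormald [13] for random regular graphs and of Bohman and Frieze [6] for the $m$-out graph.

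The proofs in [1, 10] use strong expansion and a second round of whole out-edges. Neither is available for $m=3$, where a quarter of the vertices have degree three. Like [6], we first construct a 2-regular subgraph and then use Pósa rotations [12]. We obtain this subgraph from the cavity recursion for degree-constrained subgraphs, due in its rigorous form to Bordenave, Lelarge and Salez [7] and Salez [14]. In our model the recursion leads to four differential equations, which we analyse by hand.

A major difficulty is that rotations can be trapped among vertices of degree three; compare Frieze and Pittel [11]. We overcome it by showing that a suitably chosen random 2-factor has only polylogarithmically many cycles. A small reserve of unexposed edges then suffices to join them.

## 2. Notation

We write *whp* for "with probability tending to one as $n\to\infty$", and put $G=G_n^3$. The $i$th edge of $v$ occupies the *slot* $(v,i)$. It has *source* $v$ and *target* $\xi_{v,i}\in[v-1]$. All assignments of targets to slots are equally likely. For $F\subseteq G$, let $F^{>N}$ be the spanning subgraph formed by the edges of $F$ with source greater than $N$.

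Two parallel edges form a cycle of length two. A *2-factor* is a spanning 2-regular subgraph. The distance between two edges is the least distance between their endpoints, and balls are induced subgraphs. We write $e(X)$ for the number of edges inside $X$, and $e(X,Y)$ for the number between $X$ and $Y$. For disjoint vertex sets $S,T$ of a graph $F$, the *surplus* is
$$\operatorname{sur}_F(S,T)=2|T|-2|S|+\sum_{v\in S}\deg_{F-T}(v).$$

Throughout, $\eta\in(0,1/4)$ is a sufficiently small constant, and
$$n_0=\lfloor(1-\eta)n\rfloor,\qquad I=[n]\setminus[n_0],\qquad \Delta=\lceil30\log n\rceil .$$
The letters $C,c$ denote positive constants that may change between occurrences. From Section 7 on, they may depend on $\eta$.

## 3. Main results

**Theorem 3.1.** *Fix $m\ge1$. Then*
$$\lim_{n\to\infty}\mathbb P(G_n^m\text{ is Hamiltonian})=\begin{cases}1,&m\ge3,\\0,&m\le2.\end{cases}$$

The negative statement is from [10]. Since $G_n^m$ contains a copy of $G_n^3$ when $m\ge3$, it suffices to prove the positive statement for $G$.

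**Corollary 3.2.** *Fix $m\ge3$, and let $2\le\ell_n\le n$ be any sequence of integers. Then whp $G_n^m$ contains a cycle of length $\ell_n$, and a matching of size $\lfloor n/2\rfloor$.*

*Proof.* By passing to subsequences, we may assume that $\ell_n$ is constant or tends to infinity. The first case follows from the Poisson approximation in [5, Theorem 3.1]. In the second, apply Theorem 3.1 to $G^m_{\ell_n}\subseteq G_n^m$. A Hamilton cycle contains the required matching. ∎

A negative surplus rules out a 2-factor. The following intermediate result says that large sets are far from being such obstructions.

**Theorem 3.3.** *For every $\rho>0$ there is $c>0$ such that whp $\operatorname{sur}_G(S,T)\ge cn$ for all disjoint $S,T$ with $|S\cup T|\ge\rho n$.*

### 3.1. Discussion on possible future avenues

We do not decide whether $G_n^2$ has a perfect matching whp. Nor do we show that all cycle lengths occur simultaneously. It would also be interesting to find the asymptotic number of Hamilton cycles.

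### 3.2. Article outline

Section 4 collects local properties of $G$. Section 5 treats the differential equations, which are used in Section 6 to prove Theorem 3.3. In Section 7 we set aside some edges and find a 2-factor in the rest. Section 8 bounds its number of cycles, and Section 9 joins these cycles.

## 4. Preliminary: local properties of the graph

### 4.1. The local limit

Give the vertex $v$ the *age* $\log(n/v)$. Call the targets of its edges its *parents*, and the sources of edges into it its *children*.

Define a random tree $\mathcal T$ whose root $o$ has an $\mathrm{Exp}(1)$ age. A vertex of age $z$ has three parents, with independent ages $z+\mathrm{Exp}(1)$. Its children have ages given by a Poisson process of intensity $3$ on $(0,z)$. The tree is built outwards from $o$, using independent choices. A vertex reached from a parent gets only two new parents, while a vertex reached from a child gets a full Poisson process of further children. This is the uniform counterpart of the limit in [4].

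**Lemma 4.1.** *The graph $G$, with its ages and edge labels, converges locally in probability to $\mathcal T$. (In $\mathcal T$, the three parent edges of each vertex are labelled uniformly at random.)*

*Proof.* Explore the neighbourhoods of two independent uniform vertices to a fixed depth. Suppose that boundedly many vertices have been found, all of bounded age. An unexposed slot of $j$ points to a given discovered vertex $v<j$ with probability $(1+o(1))/j$. Hence the new children of $v$ converge to a Poisson process of intensity $3\,dj/j$. New parents are asymptotically uniform on $[v]$, and collisions have probability $o(1)$. The two neighbourhoods thus converge to independent copies of the neighbourhood of $o$. Chebyshev's inequality completes the proof. ∎

As a local limit, $\mathcal T$ satisfies the mass transport principle [2]: for non-negative measurable functions $F$ of the doubly rooted tree,
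$$\mathbb E\sum_{u\sim o}F(o,u)=\mathbb E\sum_{u\sim o}F(u,o).\tag{4.1}$$

We have $\mathbb E\deg(o)=6$, which is also the limiting average degree of $G$. The degrees are therefore uniformly integrable. So Lemma 4.1 applies to local functions that are bounded by a multiple of the degree. Moreover, for every $\varepsilon>0$ there is $\rho>0$ such that whp
$$\text{every set of at most $2\rho n$ vertices meets at most $\varepsilon n$ edges.}\tag{4.2}$$
Chernoff's bound shows that whp the maximum degree is at most $\Delta$.

### 4.2. Some useful lemmas

**Lemma 4.2.** *There is an absolute constant $C_0$ with the following properties.*

*(i) The expected number of paths with $\ell\ge1$ edges, whose vertices in $i$ prescribed positions lie in $I$, is at most $C_0^\ell\eta^in$. For cycles of length $\ell$, it is at most $C_0^\ell\eta^i\log n$.*

*(ii) Call a graph a* core *if it has minimum degree at least two and no component is a cycle. For $N,x\ge1$, the expected number of cores in $G^{>N}$ with $\ell$ edges and $\ell-x$ vertices is at most $C_0^\ell(x/N)^x$.*

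*Proof.* Put $\psi(v)=\max(v,N)^{-1/2}$ and $k(u,v)=6/\max(u,v,N)$. The expected number of copies of a graph on specified vertices in $G^{>N}$ is at most the product of $k$ over its edges. Direct summation gives
$$k(u,v)\le6\psi(u)\psi(v),\qquad \sum_vk(u,v)\psi(v)\le24\psi(u),\qquad\sum_{v\in I}k(u,v)\psi(v)\le24\eta\psi(u).$$

For (i), take $N=1$ and sum over the vertices one at a time. For paths, use $1\le\sqrt n\,\psi(v)$ and $\sum_v\psi(v)\le2\sqrt n$. For cycles, use $\sum_v\psi(v)^2\le1+\log n$. Restricting the last sum to $I$ gains a factor $O(\eta)$ in both cases.

For (ii), suppress the vertices of degree two. This leaves a multigraph with $j\le2x$ vertices, all of degree at least three, and $j+x$ edges. A path of length $r$ from $u$ to $v$ contributes at most $24^r\psi(u)\psi(v)$. Also, $\sum_v\psi(v)^d\le4N^{1-d/2}$ for $d\ge3$. Each multigraph and choice of path lengths therefore contributes at most $C^\ell N^{-x}$. There are at most $2^\ell$ choices of lengths. The number of multigraphs on $[j]$, divided by the $j!$ orderings of the vertices, is at most $\binom{j^2+j+x}{j+x}/j!\le C^\ell x^x$. Now sum over $j$. ∎

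**Lemma 4.3.** *There are absolute constants $\sigma,\gamma\in(0,1/10)$ such that whp the following hold. Here $k\in\{1,2,4,\dots\}$ is at most $\sigma n$, and $N_k=\sqrt{kn}$.*

*(i) Every set $U$ with $|U|\le k$ spans at most $1.01|U|$ edges of $G^{>N_k}$.*

*(ii) At most $k/100$ vertices $v\le N_k$ receive fewer than three edges from the first and second slots of vertices greater than $N_k$.*

*(iii) If a subgraph of $G^{>\sqrt n}$ has $\ell\le n^{1/4}$ edges and $\ell-x$ vertices, then $\ell\ge200\gamma x\log n$.*

*Proof.* A counterexample to (i) or (iii) remains one after deleting vertices of degree at most one and cycle components. So we may count cores.

In (i), a violating core has $x\le2k$ and $\ell\le101x$. The expected number of these is at most $\sum_{x\le2k}101x\,(C_0^{101}x/N_k)^x$. Since $x/N_k\le2\sqrt\sigma$, this is $O(1/N_k)$ for small $\sigma$, and the sum over $k$ is $o(1)$. In (iii), the expected number is at most $\sum_{x\ge1}200\gamma x\log n\cdot n^{(200\gamma\log C_0-1/4)x}$, which is $o(1)$ for small $\gamma$.

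In (ii), the number of edges received by $v$ is a sum of independent indicators, with mean $2\log(n/N_k)+o(1)$. The expected number of exceptional vertices is thus at most $Ck(k/n)^{1/2}\log^2(n/k)$, which is at most $k/200$ for small $\sigma$. The exceptional events are pairwise negatively correlated, since they are decreasing functions of the loads of different bins [9]. Chebyshev's inequality bounds the failure probability by $C(kn)^{-1/2}\log^2n$, and the sum over $k$ is $o(1)$. ∎

**Lemma 4.4.** *For every $\rho>0$ there is $c>0$ such that whp:*

*(i) at least $cn$ edges leave each set $X$ with $\rho n\le|X|\le(1-\rho)n$;*

*(ii) for all disjoint $S,T$ with $|S\cup T|\ge\rho n$, at least $cn$ edges meet $S\cup T$ without joining $S$ to $T$.*

*Proof.* In (i), let $\lambda=1$ on $X$ and $\lambda=-1$ elsewhere, and call $uv$ *violated* if $\lambda(u)\ne\lambda(v)$. In (ii), let $\lambda=1$ on $S$, $\lambda=-1$ on $T$ and $\lambda=0$ elsewhere, and call $uv$ violated if $\lambda(u)\ne-\lambda(v)$.

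Expose the first edge of every vertex. A labelling is determined by $\lambda(1)$ and the labels of the vertices whose first edge is violated. So at most $e^{\varepsilon(c)n}$ labellings violate at most $cn$ first edges, where $\varepsilon(c)\to0$ as $c\to0$.

Fix such a labelling that satisfies the size condition. Consider the last $\rho n/2$ vertices, discarding the first $\rho n/8$ of them with label $1$ and the first $\rho n/8$ with label $-1$. For each remaining vertex, at least $\rho n/8$ possible targets would violate its second edge. The second edges are independent. Hence the probability that at most $cn$ of them are violated is at most $e^{-c'n}$, where $c'>0$ depends only on $\rho$, provided $c$ is small. A union bound finishes the proof. ∎

## 5. Analysis of a system of differential equations

For $A\ge0$ and $a\in[0,1]$, let $N$ be the sum of independent $\mathrm{Po}(A)$ and $\mathrm{Bin}(k,a)$ variables. Define $P_k(A,a)=\mathbb P(N\le1)$ and $Q_k(A,a)=\mathbb P(N=1)$. Writing $u=1-a$, we have
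$$P_k=e^{-A}u^{k-1}\bigl(u(1+A)+ka\bigr),\qquad\partial_AP_k=-Q_k,\qquad\partial_aP_k=-kQ_{k-1},\qquad Q_k\ge uQ_{k-1}.$$
We study the following system on $[0,\infty)$, with $A(0)=B(0)=0$:
$$A'=3P_2(B,b),\quad B'=3P_2(A,a),\quad a'=a-P_3(B,b),\quad b'=b-P_3(A,a).\tag{5.1}$$
Let $g(t)=3t-t^3=\mathbb E\min(2,\mathrm{Bin}(3,t))$.

**Lemma 5.1.** *Suppose that a solution of (5.1) satisfies $0\le a\le b\le1$ and $A\le B$ everywhere, and that $g(a(0))+g(b(0))\le2$. Then $a\equiv A\equiv0$ and $b\equiv1$.*

*Proof.* Abbreviate $P_k=P_k(A,a)$ and $\bar P_k=P_k(B,b)$, and similarly for $Q_k$. Since $a$ and $b$ are bounded,
$$a(z)=\int_0^\infty e^{-t}\bar P_3(z+t)\,dt,\qquad b(z)=\int_0^\infty e^{-t}P_3(z+t)\,dt.\tag{5.2}$$

*Step 1: monotonicity.* Put $X=-b'=P_3-b$ and $Y=-a'=\bar P_3-a$. We have $X\le(1-b)P_2$ and $\bar Q_3\ge(1-b)\bar Q_2$, so
$$\bar P_3'=-3\bar Q_3P_2+3\bar Q_2X\le0.$$
By (5.2), $Y\ge0$. Symmetrically, $X\ge0$. The same formula now gives $\bar P_3'\ge-3\bar P_3$, and therefore
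$$a\ge\bar P_3/4.\tag{5.3}$$

Let $A_\infty=\lim A$. If $B$ were bounded, then $A$ would be too. Then $\bar P_2$ would be integrable, $a$ would tend to $0$, and $B'$ would have a positive limit, which is absurd. Hence $B\to\infty$, $a\to0$ and $b\to e^{-A_\infty}(1+A_\infty)$, with the limit read as $0$ if $A_\infty=\infty$.

*Step 2: a lower bound for $b$.* We claim that everywhere
$$b+A/8>7/20.\tag{5.4}$$
Put $F(A,b)=P_3(A,b)-\frac38P_2(A,b)-b$. Since $a\le b$ and $A\le B$, we have $(b+A/8)'\le-F(A,b)$. It suffices to show that $F>0$ on the compact triangle $A,b\ge0$, $b+A/8\le7/20$. Indeed, a trajectory in this triangle would then make $b+A/8$ negative in finite time.

The function $F$ decreases in $b$, so we may take $A=8t$ and $b=0.35-t$ with $t\ge0$. Then
$$e^A\bigl(P_3(A,b)-\tfrac38P_2(A,b)\bigr)=0.3891875+2.032t+5.715t^2+10.6t^3+8t^4 .$$
The power series of $be^A=(0.35-t)e^{8t}$ begins $0.35+1.8t+3.2t^2$, and all its later coefficients are negative. This proves (5.4).

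Since $g$ is increasing and $g(7/20)>1$, the hypothesis gives
$$a(z)\le a(0)<7/20<b(0).\tag{5.5}$$

*Step 3: a comparison.* With $u=1-a$, define
$$U(A,a)=a+\tfrac12e^{-A}u(2+Au),\qquad V(A,a)=e^{-A}u(2u-1)(a+Au/2).$$
Then $f(A,a):=a+P_3(A,a)=U(A,a)+V(A,a)$, and $X-Y=f(A,a)-f(B,b)$. We claim that at every $z$,
$$X\ge Y\quad\text{or}\quad V(A,a)\ge V(B,b).\tag{5.6}$$
If $b\ge1/2$, then $V(B,b)\le0\le V(A,a)$. So assume $b<1/2$.

Suppose first that $A\ge1/2$ or $a\ge0.22$. The function $V(\cdot,b)$ is non-increasing to the right of $(1-3b)/(1-b)$. By (5.4), $A$ lies in that range: this is trivial for $b\ge1/3$, and otherwise
$$\frac{1-3b}{1-b}\le1.5-4.5b\le2.8-8b<A.$$
Hence $V(B,b)\le V(A,b)$. Next,
$$\partial_a\log V=-\frac1u-\frac2{2u-1}+\frac{1-A/2}{a+Au/2}.$$
If $A\ge1/2$, the last term is at most $3$ and the first two sum to at most $-3$. If $0.22\le a<1/2$, the corresponding bounds are $4.6$ and $-4.8$. Thus $V(A,b)\le V(A,a)$, as required.

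It remains to treat $A<1/2$ and $a<0.22$. Put $x=\min(B,1/2)\in[A,B]$ and $s=a+b\le0.72$. We have $s\ge(1-x)/2$. For $x=1/2$ this follows from (5.4). For $x=B$, (5.3) gives $a\ge(1-x)P_3(0,b)/4$, and there are two cases.

- If $b\ge3/8$, then $s\ge3/8+(1-x)/8$.
- If $b<3/8$, then $P_3(0,b)\ge3/5$, and (5.4) gives $s\ge7/20-x/8+3(1-x)/20$.

Both bounds are at least $(1-x)/2$. Now expand $P_3$ to get
$$f(x,a)-f(x,b)=(b-a)\Bigl(e^{-x}\bigl[3x+3(1-x)s-(2-x)(s^2-ab)\bigr]-1\Bigr).$$
Dropping the term $ab$ leaves a lower bound for the square bracket that is concave in $s$. Its values at $s=(1-x)/2$ and $s=0.72$ are
$$1+\tfrac54x+\tfrac12x^2+\tfrac14x^3\qquad\text{and}\qquad1.1232+1.3584x.$$
On $[0,1/2]$, both are at least $1+x+x^2\ge e^x$. Since $f$ decreases in its first argument, $X-Y\ge f(x,a)-f(x,b)\ge0$. This proves (5.6).

*Step 4: conclusion.* Let $E=U(A,a)-U(B,b)$. Then $E(0)=0$, and Step 1 gives $E(\infty)=-\frac12A_\infty e^{-A_\infty}\le0$. We have $\partial_AU=-P_2/2$, $\partial_aU=1-P_1$ and $P_2A'=\bar P_2B'$. Therefore
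$$E'=(X-Y)(1-\bar P_1)+Y(P_1-\bar P_1).\tag{5.7}$$
The second term is non-negative, and (5.6) gives $X-Y\ge\min(0,E)$. Hence $E'\ge\min(0,E)$, and Gronwall's inequality gives $E\ge0$. Consequently $X\ge Y$ and $E$ is non-decreasing. So $E\equiv0$, and both terms in (5.7) vanish.

For small $z>0$, (5.5) gives $B>0$ and $b>a$, so $\bar P_1<P_1\le1$. Thus $X=Y=0$ near zero. There $a$, $b$ and $P_3(A,a)$ are constant, so $A$ is constant. This forces $\bar P_2=0$, that is, $b(0)=1$. Now (5.2) gives $P_3\equiv1$, which is the assertion. ∎

## 6. Proof of Theorem 3.3

We construct edge weights that sum to nearly two at most vertices and mostly stay away from $0$ and $1$.

### 6.1. The cavity recursion

The recursion and the uniqueness argument in this subsection follow [7, 14]. Fix $h\in(0,1)$. For a list $\mathbf y$ of $d\ge2$ non-negative numbers, let $s_1=\sum_iy_i$ and $s_2=\sum_{i<j}y_iy_j$, and let $y_{(2)}$ be the second largest entry. Put
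$$\Phi(\mathbf y)=\frac{h+s_1}{h^2+hs_1+s_2},\qquad\Psi(\mathbf y)=2-\frac{2h^2+hs_1}{h^2+hs_1+s_2},\qquad\chi(t)=\frac t{1+t}.$$
Differentiation shows that $\Phi$ is non-increasing and $\Psi$ is strictly increasing in each coordinate. The same formulas define $\Phi$ and $\Psi$ for shorter lists. We also have
$$\Psi(\mathbf y)=\sum_i\chi\bigl(y_i\Phi(\mathbf y\setminus y_i)\bigr),\qquad0\le2-\Psi(\mathbf y)\le\frac{2h^2}{y_{(2)}^2}+\frac{dh}{y_{(2)}}.\tag{6.1}$$
Since $1/\Phi=h+s_2/(h+s_1)$,
$$\bigl|\log\Phi(\mathbf y)+\log\max(h,y_{(2)})\bigr|\le\log(d+1).\tag{6.2}$$

On the directed edges of $\mathcal T$, define
$$y^{(0)}=0,\qquad y^{(r+1)}_{v\to u}=\Phi\bigl(y^{(r)}_{w\to v}:w\sim v,\ w\ne u\bigr).$$
The even iterates increase to a limit $y^-$ and the odd iterates decrease to a limit $y^+$. We have $0<y^-\le y^+\le1/h$, and the recursion interchanges the two limits. By (6.1) and (4.1),
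$$\mathbb E\Psi(y^+_{\cdot\to o})=\mathbb E\sum_{u\sim o}\chi(y^+_{u\to o}y^-_{o\to u})=\mathbb E\sum_{u\sim o}\chi(y^+_{o\to u}y^-_{u\to o})=\mathbb E\Psi(y^-_{\cdot\to o}).$$
Hence $y^+=y^-=:y$ almost surely. Note that $y_{v\to u}$ depends only on the part of $\mathcal T$ on $v$'s side of the edge. Set
$$L=\log y,\qquad x_{uv}=\chi(y_{u\to v}y_{v\to u}),$$
so that $\sum_{u\sim o}x_{ou}=\Psi(y_{\cdot\to o})$.

**Lemma 6.1.** $\displaystyle\lim_{\tau\to\infty}\limsup_{h\to0}\ \mathbb E\,\#\{u\sim o:|L_{u\to o}|>\tau\}=0.$

*Proof.* Otherwise there are sequences $h\to0$ and $\tau\to\infty$ along which the expectation is at least some $c>0$. By decreasing $\tau$, we may assume $\tau\le\frac12\log(1/h)$. All limits below are taken along these sequences.

Put $\mu=\sqrt\tau$. The interval $[\tau/2,\tau]$ contains an unbounded number of disjoint intervals of length $2\mu$, and $\mathbb E\deg(o)=6$. So one of them, with midpoint $\theta$, contains $o(1)$ of the values $|L_{u\to o}|$ in expectation. By (4.1), the same holds for $|L_{o\to u}|$.

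Let $\mathcal E$ be the event that $\deg(o)<e^\mu$ and that $\bigl||L|-\theta\bigr|>\mu$ on all edges at $o$, in both directions. Then $\mathbb P(\mathcal E)\to1$. Define
$$\alpha=\mathbf 1\{L>\theta\},\qquad\beta=\mathbf 1\{L>-\theta\}.$$
On $\mathcal E$, (6.2) gives, for all $u\sim o$,
$$\alpha_{o\to u}=\mathbf 1\Bigl\{\sum_{w\ne u}\beta_{w\to o}\le1\Bigr\},\qquad\beta_{o\to u}=\mathbf 1\Bigl\{\sum_{w\ne u}\alpha_{w\to o}\le1\Bigr\}.\tag{6.3}$$

Let $\alpha_{\rm p}(z)$ be the probability that a vertex of age $z$ sends $\alpha=1$ to a specified parent. Let $\alpha_{\rm c}(z)$ be the corresponding probability for a specified child. Put
$$A(z)=3\int_0^z\alpha_{\rm p}(t)\,dt,\qquad a(z)=\int_0^\infty e^{-t}\alpha_{\rm c}(z+t)\,dt,$$
and define $B,b$ from $\beta$ in the same way. Given that $o$ has age $z$, the variable $N_\alpha=\sum_{u\sim o}\alpha_{u\to o}$ is a sum of independent $\mathrm{Po}(A(z))$ and $\mathrm{Bin}(3,a(z))$ variables. The analogous statement holds for $N_\beta=\sum_{u\sim o}\beta_{u\to o}$.

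By (6.3), and the Mecke formula for the children of $o$,
$$\alpha_{\rm p}-P_2(B,b)\to0\ \text{ in }L^1(e^{-z}dz),\qquad\alpha_{\rm c}-P_3(B,b)\to0\ \text{ in }L^1(ze^{-z}dz).$$
The same holds with the roles of $\alpha$ and $\beta$ exchanged. The four functions $A,B,a,b$ are uniformly Lipschitz. Along a subsequence they therefore converge to a solution of (5.1), for which we keep the same letters. It satisfies $A\le B$ and $a\le b$.

If $|L|>\theta$, then $\alpha=1$ or $\beta=0$. Hence, with $z\sim\mathrm{Exp}(1)$, the limit satisfies
$$\mathbb E\bigl[A+3a+(3z-B)+3(1-b)\bigr]\ge c.$$
So it is not the solution in the conclusion of Lemma 5.1. We obtain a contradiction by verifying the remaining hypothesis of that lemma.

By (4.1),
$$\mathbb E\sum_{u\sim o}x_{ou}\,\alpha_{u\to o}(1-\beta_{o\to u})=\mathbb E\sum_{u\sim o}x_{ou}\,\alpha_{o\to u}(1-\beta_{u\to o}).\tag{6.4}$$
Both sums lie in $[0,2]$. Suppose that $\mathcal E$ holds.

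- If $N_\alpha\ge3$, then every outgoing $\beta$ is zero, and $\sum_ux_{ou}=2-o(1)$ by (6.1). Every edge with $\alpha_{u\to o}=0$ has $x_{ou}\le e^{-2\mu}$. So the left sum is $2-o(1)$.
- The right sum vanishes unless $N_\beta\le1$. In that case every outgoing $\alpha$ is one, and an edge with $\beta_{u\to o}=1$ has $x_{ou}\ge1-e^{-2\mu}$. So the right sum is at most $(2-N_\beta)^++o(1)$.

In the limit, therefore,
$$2\,\mathbb P(N_\alpha\ge3)\le\mathbb E(2-N_\beta)^+.\tag{6.5}$$

Let $\varphi(A,a)=\mathbb E\min(2,\mathrm{Po}(A)+\mathrm{Bin}(3,a))$ and $J=\varphi(A,a)+\varphi(B,b)$. Since $\partial_A\varphi=P_3$ and $\partial_a\varphi=3P_2$, the system (5.1) gives $J'=bA'+aB'$. By size-biasing, (5.2) and Fubini's theorem,
$$\mathbb E[N_\alpha;N_\alpha\le2]=\mathbb E\bigl[AP_3(A,a)+3aP_2(A,a)\bigr]=\mathbb E[bA'+aB']=\mathbb EJ'(z).$$
Thus (6.5) reads $\mathbb E\varphi(A,a)-\mathbb EJ'\le2-\mathbb E\varphi(B,b)$. Integration by parts now gives
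$$g(a(0))+g(b(0))=J(0)=\int_0^\infty e^{-z}(J-J')\,dz\le2.\qquad∎$$

### 6.2. Return to the finite graph

*Proof of Theorem 3.3.* Let $c_1$ be the constant in Lemma 4.4(ii). By Lemma 6.1, (4.1) and (6.1), we can choose $\delta>0$, and then $h$, so that
$$\mathbb E\,\#\{u\sim o:x_{ou}\notin[2\delta,1-2\delta]\}<c_1/4,\qquad\mathbb E\Bigl|2-\sum_{u\sim o}x_{ou}\Bigr|<\delta c_1/8.$$
Run a large fixed number $r$ of iterations of the recursion on $G$, and put $x_{uv}=\chi(y^{(r)}_{u\to v}y^{(r)}_{v\to u})$. Write $x(v)$ for the total weight at $v$. By dominated convergence and Lemma 4.1, whp at most $c_1n/2$ edges have weight outside $[\delta,1-\delta]$, and $\sum_v|2-x(v)|\le\delta c_1n/4$.

In $\sum_{v\in T}x(v)-\sum_{v\in S}x(v)$, the edges between $S$ and $T$ cancel. Consequently,
$$\operatorname{sur}_G(S,T)\ge\sum_e\min(x_e,1-x_e)-\sum_v|2-x(v)|,$$
where $e$ runs over the edges that meet $S\cup T$ without joining $S$ to $T$. By Lemma 4.4(ii), the right side is at least $\delta c_1n/4$. ∎

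## 7. Construction of a 2-factor

Let
$$W=\{w\in I:\ w\text{ has a child and }\xi_{w,3}\le n_0\}.$$
Call the third edges of the vertices in $W$ *hidden*, and write $\xi_w=\xi_{w,3}$. Let $H$ be $G^{>\sqrt n}$ without the hidden edges, keeping the slot labels.

No edge into $I$ is hidden. Therefore, given $H$, the targets $\xi_w$, $w\in W$, are independent and uniform on $[n_0]$. Also, every vertex $v>N_k$ has degree at least three in $H^{>N_k}$. By Lemma 4.3(ii), whp
$$\text{at most $k/100$ vertices have degree less than three in $H^{>N_k}$, for each $k$.}\tag{7.1}$$
The case $k=1$ says that $H$ has minimum degree at least three.

Put $R=200$ and $p=\Delta^{-R-4}$. *Mark* each vertex of $I$ independently with probability $p$, and call the first edge of a marked vertex a *marked edge*. A *pin* is a marked edge that

- has target at most $n_0$,
- is at distance greater than $R$ in $H$ from all other marked edges, and
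- lies on no cycle of $H$ of length at most $R+1$.

Whp there are $o(n)$ pins.

We use Tutte's theorem [15] in the following form. For disjoint $S,T$ in a loopless multigraph $F$, call a component of $F-(S\cup T)$ *odd* if it sends an odd number of edges to $S$. Let $q(S,T)$ be the number of odd components. Then
$$\delta(S,T)=\operatorname{sur}_F(S,T)-q(S,T)$$
is always even, and $F$ has a 2-factor if and only if $\delta(S,T)\ge0$ for all disjoint $S,T$.

**Lemma 7.1.** *Whp $H$ has a 2-factor containing every pin.*

*Proof.* Subdivide each pin once, obtaining a graph $\tilde H$. We need a 2-factor of $\tilde H$. Suppose that there is none, and choose $S,T$ with $\delta(S,T)\le-2$ and $|S|$ minimal.

Suppose $v\in S$ has degree $d$ in $\tilde H-T$ and is adjacent to $j$ odd components. Removing $v$ from $S$ increases $\delta$ by at most $2-d+j$, so minimality gives $d\le j$. Hence *$S$ is independent, and each vertex of $S$ sends at most one edge to each component.*

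*Step 1: almost all vertices lie in one component.* Suppose an odd component is bipartite and sends $j$ edges to $S$. Move one of its colour classes into $S$ and the other into $T$. The two ways of doing this replace its contribution $j$ to the surplus by two even numbers with sum $2j$. One of these is at most $j-1$, and we make that choice.

The non-bipartite components contain disjoint cycles. By Lemma 4.2(i), whp there are only $o(n)$ of them. Treating all odd bipartite components as above thus gives $S'\supseteq S$ and $T'\supseteq T$ with $\operatorname{sur}_{\tilde H}(S',T')\le o(n)$. Undo the subdivisions and restore the missing edges to get
$$\operatorname{sur}_G(S'\cap[n],T'\cap[n])\le3\eta n.$$
For any fixed $\rho$, Theorem 3.3 now gives $|S\cup T|\le2\rho n$, provided $\eta$ is small enough.

Suppose that no component contains $(1-\sigma/4)n$ vertices of $[n]$. Then some union of components contains between $\sigma n/10$ and $(1-\sigma/10)n$ of them. Every edge of $G$ leaving this set meets $S\cup T$, is a pin, or is missing from $H$. If we choose first $\rho$ and then $\eta$ small, this contradicts (4.2) and Lemma 4.4(i). So there is a component $D_0$ whose complement $U_0$ in $\tilde H$ has at most $\sigma n/2$ vertices.

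*Step 2: the remainder is too dense.* For a connected component $U$ of $\tilde H[U_0]$, put $D=U\setminus(S\cup T)$ and
$$s=|S\cap U|,\qquad t=|T\cap U|,\qquad d=|D|,\qquad u=|U|=s+t+d.$$
Let $j=e(S\cap U,D)$ and $j_0=e(S\cap U,D_0)$, and let $q$ count the odd components inside $D$. Summed over $U$, the numbers $2t-2s+j+j_0-q$ give at most $\delta(S,T)+1\le-1$. Fix $U$ with
$$2t-2s+j+j_0-q\le-1.\tag{7.2}$$
Then $s\ge1$. A vertex of $S$ has degree at least two and at most one edge to $D_0$, so $u\ge2$.

Choose a power of two $k$ with $u\le k<2u$. Let $H'$ be $H^{>N_k}$ with the pins subdivided. Subdivision does not change the difference between the numbers of edges and vertices. Hence Lemma 4.3(i) shows that each $X\subseteq U$ spans at most $1.01|X|$ edges of $H'$.

The subdividing vertices are at mutual distance greater than $200$, and $U$ is connected. So $U$ contains at most $1+u/100$ of them. Together with (7.1), this gives
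$$\zeta:=\sum_{v\in U}\bigl(3-\deg_{H'}(v)\bigr)^+\le1+0.07u.$$

Let $i=e_{H'}(D)$. A one-vertex component of $D$ contributes at most $1$ to $i+q$. A component with $r\ge2$ vertices contributes at most $1.01r+1\le1.51r$. Hence $i+q\le1.51d$. Summing degrees over $(S\cap U)\cup D$ and using (7.2), we find
$$1.01u\ge e_{H'}(U)\ge3s+3d-\zeta-i-j-j_0\ge s+2t+1.49d-0.07u.$$
Thus $t+0.49d\le0.08u$, and so $s\ge0.83u$. On the other hand, $S$ is independent and $j_0\le s$. Therefore
$$1.01u\ge e_{H'}(U)\ge2s-\zeta\ge1.59u-1,$$
which contradicts $u\ge2$. ∎

## 8. The number of cycles in a random 2-factor

Let $\omega$ denote the pair consisting of $G$ and the marks. Let $\mathcal F(\omega)$ be the set of 2-factors of $H$ that contain every pin, and choose $M\in\mathcal F(\omega)$ uniformly at random.

**Lemma 8.1.** *Whp $M$ has at most $\log^Cn$ cycles.*

The proof is a switching argument. A switching may change the total number of 2-factors greatly. The pins avoid this problem, because forcing one more edge can only decrease that number.

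*Proof.* Call an edge of $H$ *good* if it is a pin, or if it has target at most $n_0$ and is at distance greater than $R$ from all marked edges.

*Step 1: cycles without good edges.* Such a cycle lies in the set $X$ formed by $I$ and the vertices within distance $R+2$ of a marked vertex. Partition $X$ into *cells*: breadth-first trees of depth at most $R+2$ rooted at the marked vertices, and the remaining single vertices of $I$.

Contracting the cells preserves the dimension of the cycle space of $H[X]$. So the number of disjoint cycles in $H[X]$ is at most the number of cycles, including loops, in the contracted multigraph. Each of these lifts to a different cycle of $G$. A lift of length $\ell$ visits at least $\ell/(2R+5)$ cells. Choose one vertex of the lift in each of these cells. Each chosen vertex lies in $I$, or is within distance $R+2$ of its own distinct marked vertex.

Given $G$ with maximum degree at most $\Delta$, the latter holds for $j$ specified vertices with probability at most $(p\Delta^{R+3})^j\le\eta^j$. By Lemma 4.2(i), the expected number of lifts is at most
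$$\log n\sum_{\ell\ge2}\bigl(3C_0\eta^{1/(2R+5)}\bigr)^\ell=O(\log n)$$
for small $\eta$. Hence whp at most $\log^2n$ cycles of $M$ have no good edge.

*Step 2: there are many pins.* For $\sqrt n/2\le2^i\le n$, let $\mathcal P_i$ be the set of pins with target at most $2^i$. Whp, for all these $i$,
$$|\mathcal P_i|\ge2^i/\log^Cn.\tag{8.1}$$
Indeed, whp at least $\eta2^i/2$ first edges from $I$ have target at most $\min(2^i,n_0)$. At most $\log^2n$ edges lie on cycles of length at most $R+1$. By the degree bound, we can choose $2^i/\log^Cn$ of the other edges at mutual distance greater than $2R+4$. Given $G$, they are pins independently, each with probability at least $p/2$. Chernoff's bound gives (8.1), with a larger $C$.

Only $O(\log n)$ cycles of $M$ contain more than half of some $\mathcal P_i$. Call a cycle *ordinary* if it is not one of these and has a good edge.

*Step 3: the switching.* Let $\mathcal C$ be an ordinary cycle, and let $e$ be a good edge on it, with source $s$ and target $t$. Define $i$ by $2^i<s\le2^{i+1}$. Take $f\in\mathcal P_i\setminus\mathcal C$, with source $s'$ and target $t'$.

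Exchange the two targets, obtaining edges $e'=st'$ and $f'=s't$. This is allowed because $t'<s$ and $t\le n_0<s'$. The resulting $\omega'$ has the same probability as $\omega$. It also has the same set $W$, because both targets are outside $I$. The slots of $M$ form a 2-factor $M'$, in which two cycles have been merged.

The same slots are pins in $\omega$ and $\omega'$. To see this, note that all marked edges other than $e,f$ are farther than $R$ from $s,t,s',t'$, so their status does not change. In $H-e-f$, the distance between $\{s,t\}$ and $\{s',t'\}$ exceeds $R$, as does the distance between $s'$ and $t'$. If $e$ is a pin, so does the distance between $s$ and $t$. It follows that $f'$ is a pin, and that $e'$ is a pin exactly when $e$ is.

Let $\mathcal F_e(\omega')$ consist of the members of $\mathcal F(\omega')$ that use the slot of $e$. They all contain $e'$ and $f'$, so undoing the exchange maps them injectively into $\mathcal F(\omega)$. Hence
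$$\frac{\mathbb P(\omega)}{|\mathcal F(\omega)|}\le\frac{\mathbb P(\omega')}{|\mathcal F_e(\omega')|}.\tag{8.2}$$

*Step 4: double counting.* Let $r(\mathcal C)$ be the number of good edges on $\mathcal C$. Give the switching the weight $1/(r(\mathcal C)|\mathcal P_i\setminus\mathcal C|)$. The weights belonging to each ordinary cycle then sum to one.

Fix $\omega'$, $M'$ and the slot of $e$. Follow $M'$ from $s$, away from $e'$, and suppose that $f'$ is the $k$th pin encountered. The value of $k$ determines the switching. Moreover, $\mathcal C$ contains $e$ and $k-1$ other pins, so $r(\mathcal C)\ge k$. If $\omega$ satisfies (8.1), the weight is at most $4\log^Cn/(ks)$.

Restrict to the event that (8.1) holds and $\mathcal F(\omega)\ne\emptyset$. By (8.2), the expected number of ordinary cycles on this event is at most
$$\sum_{\text{slots }e}\ \sum_{\omega'}\mathbb P(\omega')\sum_{M'\in\mathcal F_e(\omega')}\frac1{|\mathcal F_e(\omega')|}\sum_{k\le n}\frac{4\log^Cn}{k\,s(e)}=O(\log^{C+2}n),$$
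where $s(e)$ is the source of the slot. Markov's inequality completes the proof. ∎

## 9. Proof of Theorem 3.1

Let $\mathcal C_1,\dots,\mathcal C_\kappa$ be the cycles of $M$, so that whp $\kappa\le\log^Cn$. We may assume $\kappa\ge2$. Put
$$K_0=\lfloor\gamma\log n\rfloor,\qquad K=\lceil\log\log n\rceil,\qquad\Lambda=\Delta^{2K+2}.$$
Then $\Lambda=\exp(O((\log\log n)^2))$, and $\Lambda$ exceeds every fixed power of $\log n$.

Let $B(w)$ be the ball of radius $2K+1$ around $w$ in $H$. It has at most $\Lambda$ vertices. Call $w$ *regular* if $B(w)$ is a tree and every path of length $2K+1$ from $w$ has fewer than $K/2$ vertices in $I$.

For small $\eta$, whp the following hold, with a constant $\varepsilon>0$.

- **(a)** Every path of length $2K_0$ in $H$ has fewer than $K_0/2$ vertices in $I$.
- **(b)** All but $o(n)$ vertices are regular.
- **(c)** $M$ contains a matching $\Pi$ of at least $\varepsilon n$ edges inside $W$, and $W_1=W\setminus V(\Pi)$ has at least $\varepsilon n$ vertices.

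Properties (a) and (b) follow from Lemma 4.2(i), a union bound over the positions in $I$, and the degree bound. For (c), Lemma 4.1 gives linearly many $w\in W$ that have exactly one incoming edge and whose first two parents lie in $W$. Such a vertex has degree three in $H$, so $M$ uses one of its first two edges. These edges contain a linear matching, and we take a suitably small part of it.

We now condition on $H$, the marks and $M$, and assume all the properties of $H$ and $M$ established so far. The hidden targets are still independent and uniform on $[n_0]$.

### 9.1. Opening the cycles

**Lemma 9.1.** *Let $D=4K_0+4$. There are vertices $x_i\in\mathcal C_i$, at mutual distance greater than $D$ in $H$, such that the ball of radius $D$ around $x_i$ contains no cycle except possibly $\mathcal C_i$.*

*Proof.* Let $L_i=\mathcal C_i$ if $\mathcal C_i$ has at most $\log^2n$ vertices. Otherwise let $L_i$ be a subpath with $\lceil\log^2n\rceil$ vertices. We show that in any non-empty subfamily, some member $L_i$ has a vertex whose $D$-ball meets no other member and contains no cycle other than $\mathcal C_i$. Removing that member and repeating then proves the lemma.

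Suppose not. For each vertex $v$ of each member $L_i$, choose a connected subgraph $F_v\ni v$ with at most $2D+1$ edges, as follows. It is either a path to another member, or a cycle other than $\mathcal C_i$ together with a path leading to it. In the second case, a breadth-first tree of the ball supplies such a subgraph. Let $F$ be the union of the members and all the $F_v$, and let $x$ be its number of edges minus its number of vertices.

Let $j$ count the members that are paths. Let $b\ge1$ count the vertices on members that meet an edge of $F$ outside their member. Summing degrees gives $x\ge b/2-j$. Every vertex of a member is within distance $2D+1$, along that member, of one of these $b$ vertices. So the members have at most $b(4D+3)$ vertices in total. In particular, $j\le b(4D+3)/\log^2n\le b/4$, and hence $x\ge b/4\ge j$.

Add the $F_v$ to the members one at a time. Each one that contributes a new edge increases the difference between edges and vertices, so at most $x+j\le2x$ of them do. Thus $F$ has at most
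$$4x(4D+3)+2x(2D+1)<200\gamma x\log n$$
edges. Since $F$ has polylogarithmic size, this contradicts Lemma 4.3(iii). ∎

Choose an edge $x_iy_i$ of $\mathcal C_i$ for each $i$. Delete these edges and add the *virtual* edges $y_ix_{i+1}$, with indices modulo $\kappa$. This gives a Hamilton cycle in an enlarged graph. We eliminate its virtual edges one at a time, a standard device used, for example, in [3].

For every vertex $v$, fix an edge $e_v\in H\setminus M$ at $v$. For $x\in\{x_i,y_i\}$, consider the walks from $x$ of length at most $2K_0$ that alternately take the edge $e_v$ at the current vertex $v$ and an edge of $M$, starting with $e_x$. Their vertices form the *zone* $Z(x)$. By Lemma 9.1, these walks are paths in a tree, and the $2\kappa$ zones are disjoint. Each zone has at most $2^{K_0+2}\le n^{1/10}$ vertices.

### 9.2. Growing a family of paths

Let a Hamilton path have an *active end* $u$, and let $uw$ be an edge to an interior vertex that is not next to $u$ on the path. A *rotation* adds $uw$ and deletes the path edge $ww^+$, where $w^+$ is the neighbour of $w$ in the direction of $u$. The new active end is $w^+$, and the other end is unchanged. We call the rotation *internal* if it uses the edge $e_u$.

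To *query* a vertex $u\le n_0$ is to reveal all $w\in W_1$ with $\xi_w=u$. The targets of the unrevealed vertices of $W_1$ remain independent and uniform on the unqueried part of $[n_0]$. We abort if a query reveals more than $\Delta$ vertices. The probability that any vertex receives that many hidden edges is $o(1)$, and the failure bounds below do not count this event.

We maintain a set $\mathcal U$ of *used* vertices, initially the union of the zones. It contains all queried vertices, all revealed vertices of $W_1$, and both endpoints of every edge in which a path under consideration differs from $M$. We will always have $|\mathcal U|\le n/\Lambda^2$.

Suppose we have a Hamilton path whose active end is some $x_i$ or $y_i$, and whose zone has not yet been worked in. Perform $K_0$ internal rotations. They follow a path in that zone. By (a), they give at least $K_0/2$ Hamilton paths with distinct unqueried active ends in $[n_0]$. These paths form generation zero.

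To produce the next generation, query the active ends in turn. Call $w\in W_1$ *available* if it is regular and $B(w)$ is disjoint from $\mathcal U$. By (b), (c) and the bound on $|\mathcal U|$, at least $\varepsilon n/2$ vertices are available. So, whatever happened before, a query at $u$ reveals an available $w$ with probability at least $q=1-e^{-\varepsilon/2}$.

When this happens, rotate using $uw$ and then perform $K$ internal rotations. All path edges at vertices of $B(w)$ were edges of $M$, and $B(w)$ is a tree containing neither end of the path. Hence these rotations are valid, and their active ends lie at distances $1,3,\dots,2K+1$ along a path from $w$. At least $K/2$ of these ends lie in $[n_0]$. They are unqueried and differ from all earlier ends. Add $B(w)$ to $\mathcal U$. After every query, successful or not, add the revealed vertices too. A query thus adds at most $2\Lambda$ vertices.

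By Chernoff's bound, a generation of size $N$ produces at least $qNK/4\ge2N$ new paths, except with probability $e^{-qN/8}$. We keep exactly $2N$ of them. Since generation zero has size at least $K_0/2$, the failure probabilities sum to at most $n^{-c}$. We have shown the following, subject to the bound on $|\mathcal U|$.

**Growth statement.** *With conditional probability at least $1-n^{-c}$, the procedure produces $N$ Hamilton paths with distinct active ends in $[n_0]$ and the same other end. It takes at most $\log_2N$ generations and adds at most $4\Lambda N$ vertices to $\mathcal U$.*

The procedure changes no edge in any other zone, and it deletes no virtual edge.

### 9.3. Removing a virtual edge

Delete one virtual edge $xy$ from the current Hamilton cycle. Apply the growth statement at $x$ with $N_1=\lceil n/\Lambda^4\rceil$. This gives $N_1$ paths with the common end $y$.

For each of these paths, apply the growth statement at $y$ with $N_2=\Lambda^6$. All these runs use the same hidden edges. Each starts from the same set $\mathcal U$ and ignores what the other runs reveal. Taken alone, each run fails with conditional probability at most $n^{-c}$. By Markov's inequality, at least half of them succeed, except with probability $2n^{-c}$.

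Although there are many runs, together they use few vertices. They all start in $Z(y)$ and last $O((\log\log n)^2)$ generations. In one generation, a vertex leads to at most $\Delta$ revealed vertices and their balls. So the union of the vertices used by all runs has size at most
$$n^{1/10}\Lambda^{O((\log\log n)^2)}\le n^{1/2}.$$
Add this union to $\mathcal U$. Over all $\kappa$ rounds, the size of $\mathcal U$ stays $O(\kappa n/\Lambda^3)=o(n/\Lambda^2)$, as required.

We now have at least $N_1N_2/2$ Hamilton paths with distinct ordered pairs of ends, all in $[n_0]$. Choose $\lfloor n/\Lambda\rfloor$ edges of $\Pi$ that avoid $\mathcal U$ and have not been chosen in earlier rounds. This is possible by (c). These edges lie on all our paths, and the hidden targets of their endpoints are still unexposed.

Let $ww'$ be one of these edges, and write one of the paths as $x'\cdots ww'\cdots y'$. If $\xi_w=y'$ and $\xi_{w'}=x'$, then deleting $ww'$ and adding these two hidden edges gives a Hamilton cycle. Each path thus specifies one successful value of the pair of targets, and each value is specified by at most two paths. The chosen edges of $\Pi$ therefore succeed independently, each with probability at least
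$$\frac{N_1N_2}{4n^2}\ge\frac{\Lambda^2}{4n}.$$
One of them succeeds, except with probability $e^{-\Lambda/5}$. Add its two endpoints to $\mathcal U$.

The new Hamilton cycle has one virtual edge fewer, and the zones of the remaining virtual edges are intact. All $\kappa$ rounds succeed with probability at least
$$1-\kappa\bigl(3n^{-c}+e^{-\Lambda/5}\bigr)-o(1)=1-o(1).$$
The final Hamilton cycle lies in $G$. This proves Theorem 3.1. ∎

## References

[1] H. Acan. Perfect matchings and Hamilton cycles in uniform attachment graphs. arXiv:1908.03659.

[2] D. Aldous and R. Lyons. Processes on unimodular random networks. *Electron. J. Probab.* 12 (2007), 1454–1508.

[3] M. Anastos. A note on long cycles in sparse random graphs. arXiv:2105.13828.

[4] N. Berger, C. Borgs, J. T. Chayes and A. Saberi. Asymptotic behavior and distributional limits of preferential attachment graphs. *Ann. Probab.* 42 (2014), 1–40.

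[5] J. Björklund, C. Holmgren, S. Janson and T. Y. Y. Lo. Approximation of subgraph counts in the uniform attachment model. *Combin. Probab. Comput.* 34 (2025), 90–114.

[6] T. Bohman and A. Frieze. Hamilton cycles in 3-out. *Random Structures Algorithms* 35 (2009), 393–417.

[7] C. Bordenave, M. Lelarge and J. Salez. Matchings on infinite graphs. *Probab. Theory Related Fields* 157 (2013), 183–208.

[8] L. Devroye and J. Lu. The strong convergence of maximal degrees in uniform random recursive trees and dags. *Random Structures Algorithms* 7 (1995), 1–14.

[9] D. Dubhashi and D. Ranjan. Balls and bins: a study in negative dependence. *Random Structures Algorithms* 13 (1998), 99–124.

[10] A. Frieze, X. Pérez-Giménez, P. Prałat and B. Reiniger. Perfect matchings and Hamiltonian cycles in the preferential attachment model. *Random Structures Algorithms* 54 (2019), 258–288.

[11] A. Frieze and B. Pittel. On a sparse random graph with minimum degree three: likely Pósa sets are large. arXiv:1107.4944.

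[12] L. Pósa. Hamiltonian circuits in random graphs. *Discrete Math.* 14 (1976), 359–364.

[13] R. W. Robinson and N. C. Wormald. Almost all regular graphs are Hamiltonian. *Random Structures Algorithms* 5 (1994), 363–374.

[14] J. Salez. Weighted enumeration of spanning subgraphs in locally tree-like graphs. *Random Structures Algorithms* 43 (2013), 377–397.

[15] W. T. Tutte. The factors of graphs. *Canad. J. Math.* 4 (1952), 314–328.
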